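\documentclass{article}

\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\Rfam}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\block}[1]{\begin{center}\fbox{\begin{minipage}[t]{0.95\textwidth}#1\end{minipage}}\end{center}}

\begin{document}

\title{A short proof of the approximation guarantee\\ of obviously strategyproof mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Obviously strategyproof (OSP) mechanisms give the right incentives to agents who cannot reason contingently. For agents with three possible types, Ferraioli, Meier, Penna and Ventre showed that the approximation guarantee of these mechanisms for scheduling identical jobs on $n$ related machines is essentially $\sqrt n$. They also characterized the set systems that admit an optimal OSP mechanism. Their proofs rest on an extension of cycle monotonicity.

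We give short, self-contained proofs of both theorems. The analysis of cycles is replaced by one payment rule: pay each agent her middle type per unit of work. For scheduling, one mechanism and one counting inequality give the ratio $\lceil\sqrt n\rceil$ for every number of jobs, and the lower bound follows from four profiles at a single node of the implementation tree.
\end{abstract}

\section{Introduction}
A truthful mechanism serves its purpose only if the agents can see that lying does not pay. \citet{Li17} turned this requirement into a definition. A mechanism is \emph{obviously strategyproof} (OSP) if, whenever an agent has to answer a question, the worst consequence of honest play is no worse than the best consequence of a false answer. The property depends on which questions are asked and in what order. The designer therefore has three objects to choose: an algorithm, a tree of queries, and the payments.

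\citet{FMPV18}, henceforth FMPV, determined what OSP costs in two classical problems, machine scheduling and set systems, when every agent has at most three possible types. They obtain the payments as shortest-path distances in a graph on the type profiles. To do so they must exclude negative cycles of every length, and they prove that for three types the cycles of length two are decisive. We show that the graph is not needed.

\paragraph{An illustrative example (paying the middle type).}
Suppose that a job costs a machine either $1$, $10$ or $100$, and that we pay her $10$ per job. If her cost is $1$, she wants as many jobs as possible. If it is $100$, she wants as few as possible. If it is $10$, she is indifferent among all outcomes. Now suppose that, at every query, an answer signalling a lower cost never leads to fewer jobs than one signalling a higher cost. The cheap type can lie only upwards, which brings no extra jobs. The expensive type can lie only downwards, which spares her no jobs. The only type who could lie in both directions has nothing at stake. Hence the mechanism is OSP.

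\subsection{Our contribution}
We reprove the two main theorems of FMPV from the definition of OSP, using no outside result.

\begin{quote}
{\bf Main Theorem on Scheduling (informal).} {\em On three-value domains, no OSP mechanism guarantees a ratio below $\sqrt n$, and a descending auction followed by an ascending auction guarantees $\lceil\sqrt n\rceil$.}
\end{quote}

The formal statements are Theorems~\ref{thm:lower} and~\ref{thm:upper}. Each of the three parts of the original proof is replaced by a simpler argument.
\begin{itemize}[leftmargin=15pt]
\item \emph{Incentives.} FMPV prove a cycle-monotonicity theorem, and then cut an arbitrary cycle into paths of four kinds and estimate each kind. The example above, stated as Lemma~\ref{lem:pay}, replaces both steps.
\item \emph{Lower bound.} FMPV order the machines along a path of the tree and constrain the queries and the loads of about $n-\sqrt n$ of them. We inspect one query. It is found by keeping only the machines that receive a job when all machines are slow, and that same schedule serves as the benchmark when these machines are fast.
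\item \emph{Upper bound.} FMPV use two mechanisms with separate analyses. One has ratio $\lceil\sqrt n\rceil$ for at most $\lceil\sqrt n\rceil^2$ jobs, and the other has ratio $\lceil\sqrt n\rceil+1$ for more jobs. We show by counting that the second one, with a fixed tie-breaking rule, has ratio $\lceil\sqrt n\rceil$ for any number of jobs. The first mechanism and all rounding estimates can then be dropped.
\end{itemize}
The bounds also come out slightly stronger. The upper bound loses its additive term, the lower bound does not need $n$ to be a square, and the two are equal whenever $k(k-1)\le n\le k^2$ for an integer $k$.

\begin{quote}
{\bf Main Theorem on Set Systems (informal).} {\em On three-value domains, a set system has an optimal OSP mechanism exactly when no subdomain is ``misaligned''. In that case it is enough to ask agents about the lowest or the highest of their remaining types.}
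\end{quote}

Theorem~\ref{thm:sets} derives this from the same two lemmas that we use for scheduling. We work with a single obstruction in place of the two identified by FMPV, and then recover their exact statement.

\subsection{Related work}
The results of FMPV were later published in \citep{ESA19,WINE19,MOR23}. Our comparisons and theorem numbers refer to the preprint of May 2018. We take from it the two-phase mechanism for many jobs, the condition of two-cycle monotonicity, and the kinds of profiles used in the lower bound. FMPV also use a fixed price per job for domains with \emph{two} values (their Theorem~10), and linear payments for such domains appear earlier in \citep{MPW15}. What we add is that a third type is harmless if the price is set equal to it.

Restricting a mechanism to a subdomain and examining its first real query is a standard way to prove impossibility for OSP. It rests on the pruning principle of \citet{Li17}, and is used by \citet{AG18}, by \citet{BG17}, and by FMPV for set systems. Lemma~\ref{lem:first} is a convenient form of it.

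Later work describes OSP mechanisms on arbitrary finite domains: \citet{FPV21} treat binary outcomes and \citet{FV23} treat general single-parameter agents. Both papers show that, in the absence of negative two-cycles, a negative cycle involves four distinct types. This gives another route to the three-value case, which still goes through cycle monotonicity and the structure of long cycles. \citet{FV23pay} give explicit payments for greedy and reverse greedy algorithms. For binary outcomes, the reduction to queries in which one answer settles the agent's outcome appears in various forms in \citep{Li17,FMPV18,FPV21,Zhang26}, and we use the same idea in Section~\ref{sec:sets}. Finally, the scheduling theorem does not extend beyond three values: \citet{FV23} prove lower bounds linear in $n$ for four and for five values.

\section{Preliminaries}
There are $n$ agents. Agent $i$ has a private \emph{type} in a finite set $D_i$ of reals, which is her cost per unit of work. We call $D=\prod_i D_i$ a \emph{three-value domain} if $|D_i|\le 3$ for all $i$; the sets $D_i$ may differ. A \emph{subdomain} is a product $C=\prod_i C_i$ with $\emptyset\ne C_i\subseteq D_i$. On a profile $\b\in D$, an algorithm $f$ gives agent $i$ the load $f_i(\b)$, and a payment rule $\pi$ gives her the amount $\pi_i(\b)$. If her true type is $t$, her utility is $\pi_i(\b)-t f_i(\b)$.

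\smallskip\noindent{\bf Obvious strategyproofness.}
We use the deterministic model of FMPV. An \emph{implementation tree} $\T$ is a finite rooted tree whose nodes carry subdomains, with $D$ at the root. At each internal node one agent is queried. Her current set of types is partitioned among the children, and the sets of the other agents are unchanged. The partition may have a single part, in which case her answer is forced. A \emph{mechanism} is a triple $(f,\pi,\T)$ in which $f$ and $\pi$ are constant on the subdomain of each leaf.

Two profiles are \emph{$i$-separated} if they belong to different children of a node at which $i$ is queried. The mechanism is \emph{OSP} if, for every $i$ and all $i$-separated $\a,\b$,
\begin{equation}\label{eq:osp}
\pi_i(\a)-a_i f_i(\a)\ \ge\ \pi_i(\b)-a_i f_i(\b).
\end{equation}

\smallskip\noindent{\bf Machine scheduling.}
The agents are machines with positive types, and there are $m$ identical jobs. A schedule is a vector $\x$ of non-negative integers with sum $m$. Its \emph{makespan} at $\b$ is $\max_i b_i x_i$. A mechanism is \emph{$\rho$-approximate} if, at every $\b$, the makespan of $f(\b)$ is at most $\rho$ times the optimal one.

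\smallskip\noindent{\bf Set systems.}
The agents are the elements of a set $E$, and $\F\subseteq 2^E$ is a non-empty family of feasible solutions. The cost of $P\in\F$ at $\b$ is $\sum_{e\in P}b_e$. As in FMPV, ties are broken by a fixed total order $\prec$ on $\F$. Thus a mechanism is \emph{optimal} if $f(\b)$ is always the $\prec$-first solution of minimum cost. We put $f_e(\b)=1$ if $e\in f(\b)$, and $f_e(\b)=0$ otherwise.

\section{Monotonicity for OSP mechanisms}
The following property is called OSP two-cycle monotonicity by FMPV.

\begin{definition}
The pair $(f,\T)$ is \emph{monotone} if $f_i(\a)\ge f_i(\b)$ whenever $\a,\b$ are $i$-separated and $a_i<b_i$.
\end{definition}

\begin{lemma}\label{lem:pay}
If $(f,\pi,\T)$ is OSP, then $(f,\T)$ is monotone. Conversely, let $D_i\subseteq\{L_i,M_i,H_i\}$ with $L_i<M_i<H_i$ for every $i$. If $f$ is constant on each leaf of $\T$ and $(f,\T)$ is monotone, then the payments $\pi_i=M_i f_i$ give an OSP mechanism.
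\end{lemma}
\begin{proof}
Adding \eqref{eq:osp} for $(\a,\b)$ and for $(\b,\a)$ gives $(b_i-a_i)(f_i(\a)-f_i(\b))\ge0$, which is monotonicity.

With $\pi_i=M_i f_i$, condition \eqref{eq:osp} becomes
\[
(M_i-a_i)\,\bigl(f_i(\a)-f_i(\b)\bigr)\ \ge\ 0 .
\]
If $a_i=M_i$, the first factor is zero. If $a_i=L_i$, then $a_i<b_i$ and both factors are non-negative. If $a_i=H_i$, then $a_i>b_i$ and both factors are non-positive.
\end{proof}

The model has no participation constraint. If non-negative utilities are wanted, one can add a constant to each $\pi_i$, which does not affect \eqref{eq:osp}.

Lemma~\ref{lem:pay} supplies the payments for our mechanisms. The impossibility results use the next lemma.

\begin{lemma}\label{lem:first}
Let $(f,\pi,\T)$ be OSP, and let $C$ be a subdomain on which $f$ is not constant. Then there are an agent $i$ and consecutive elements $s<t$ of $C_i$ such that
\[
f_i(\a)\ge f_i(\b)\qquad\text{for all $\a,\b\in C$ with $a_i=s$ and $b_i=t$.}
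\]
\end{lemma}
\begin{proof}
Take the deepest node whose subdomain contains $C$. It is not a leaf, since $f$ is not constant on $C$. Let $i$ be the agent queried there. No child contains $C$, so the query splits $C_i$, and therefore it separates two consecutive elements $s<t$ of $C_i$. Any $\a,\b$ as in the statement are then $i$-separated, and monotonicity applies.
\end{proof}

\section{Scheduling related machines}
Throughout this section, $k=\lceil\sqrt n\rceil$.

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Let $m=n\ge2$, and let $D_i=\{L,M,H\}$ for all $i$, where $M\ge n^2L$ and $H\ge n^2M$. Every $\rho$-approximate OSP mechanism satisfies
\[
\rho\ \ge\ \min\Bigl\{k,\ \frac{n}{k-1}\Bigr\}\ \ge\ \sqrt n .
\]
\end{theorem}
\begin{proof}
The second inequality holds because $k-1<\sqrt n\le k$. Suppose that the first one fails; in particular, $\rho<n$. Let $\x=f(H,\dots,H)$, let $q$ be the largest load in $\x$, and let $B$ be the set of machines that receive a job in $\x$. The optimum at this profile is $H$, so $q\le\rho<k$. As $q$ is an integer, $q\le k-1$ and hence $\rho q<n$. Also $|B|\ge2$, since $q<n$.

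Let $C$ be the subdomain in which the machines outside $B$ have type $H$ and those in $B$ are unrestricted. For any $i\in B$, consider the following four profiles of $C$.
\begin{center}
\begin{tabular}{cccc}
\toprule
 & type of $i$ & types in $B\setminus\{i\}$ & load of $i$\\
\midrule
(a) & $L$ & $L$ & $<n$\\
(b) & $M$ & $H$ & $n$\\
(c) & $M$ & $L$ & $0$\\
(d) & $H$ & $H$ & $>0$\\
\bottomrule
\end{tabular}
\end{center}
In (a), the schedule $\x$ has makespan $qL$, so $i$ receives at most $\rho q<n$ jobs. In (b), the optimum is at most $nM$ and $H>\rho nM$, so no other machine receives a job. In (c), the optimum is at most $nL$ because $|B|\ge2$, and $M>\rho nL$, so $i$ receives no job. Row (d) is the definition of $B$.

Thus $f$ is not constant on $C$. For every $i\in B$, rows (a) and (b) rule out $(s,t)=(L,M)$ in Lemma~\ref{lem:first}, and rows (c) and (d) rule out $(s,t)=(M,H)$. The machines outside $B$ have only one type in $C$. This contradicts the lemma.
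\end{proof}

The proof of FMPV takes $n=k^2$ and the smaller gaps $M\ge nL$ and $H\ge knM$. The argument above covers these domains as well. Since $\rho<k$, we still have $H>\rho nM$ in (b). Since $|B|\ge n/q>k$, the optimum in (c) is at most $kL$, and $M>\rho kL$.

\subsection{Upper bound}
The following is the mechanism $\M_{many}$ of FMPV, with a particular tie-breaking rule and with our payments. It maintains the set $C_i$ of types consistent with the answers of machine $i$, starting from $C_i=D_i$. When $C_i$ is a singleton, the answer ``yes'' is forced. Ties in the choice of the queried machine are broken by index.

\block{
Mechanism $\M$. Initially $A$ is the set of all machines.
\begin{enumerate}[leftmargin=18pt]
\item \emph{Descending phase.} While $|A|>k$, take the $i\in A$ with the largest $\max C_i$, and ask whether this value is her type. If yes, remove $i$ from $A$. If no, delete the value from $C_i$.\\
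When the phase ends, let $p=\max_{i\in A}\max C_i$.
\item \emph{Ascending phase.} Take the $i\in A$ with the smallest $\min C_i$, and ask whether this value is her type. If no, delete the value from $C_i$ and repeat. If yes, call $i$ the \emph{leader} and call the value $w$.
\item \emph{Allocation.} The leader owns \emph{slots} at times $w,2w,3w,\dots$, and each of the other $k-1$ machines in $A$ owns slots at times $p,2p,3p,\dots$. Sort all slots by time, breaking ties in favor of the leader and then by index. For each of the first $m$ slots, give one job to its owner.
\item \emph{Payments.} Machine $i$ is paid $M_i$ per job.
\end{enumerate}
}

Every query removes a machine, deletes a value or selects the leader, so $\M$ terminates. The values asked never increase in the first phase and never decrease in the second. At the end,
\begin{equation}\label{eq:types}
\text{the types in $A$ lie in $[w,p]$, and the types outside $A$ are at least $p$.}
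\end{equation}

\begin{theorem}\label{thm:upper}
For all $n$ and $m$, and all domains $D_i\subseteq\{L_i,M_i,H_i\}$ with $L_i<M_i<H_i$, mechanism $\M$ is OSP and $\lceil\sqrt n\rceil$-approximate.
\end{theorem}
\begin{proof}
\emph{Incentives.} By Lemma~\ref{lem:pay} it is enough to check monotonicity at each query. In the descending phase, ``yes'' is the answer of the highest remaining type and leads to no jobs, so monotonicity holds.

In the ascending phase $p$ is already fixed, so the load of the leader is a function $g(w)$ of $w$ alone. This function is non-increasing, because raising $w$ only delays the leader's slots. Moreover, no machine receives more jobs than the leader: as $w\le p$, her $j$th slot precedes the $j$th slot of every other machine. Suppose now that $i$ is asked about the value $v$. ``Yes'' is the answer of her lowest remaining type, and it gives her $g(v)$ jobs. After ``no'' the phase ends at some $w\ge v$, and she receives at most $g(w)\le g(v)$ jobs. So monotonicity holds here too.

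\emph{Approximation.} Fix an optimal schedule, and let $T$ be its makespan. Let $\alpha$ be its largest load in $A$, and let $\beta$ be its largest load outside $A$ (zero if there is no such machine). By \eqref{eq:types}, $\alpha w\le T$ and $\beta p\le T$. Since $n-k\le(k-1)k$,
\[
m\ \le\ k\alpha+(n-k)\beta\ \le\ k\alpha+(k-1)\cdot k\beta .
\]
The right-hand side counts the first $k\alpha$ slots of the leader and the first $k\beta$ slots of each other machine in $A$. All of these have time at most $kT$, and hence so do the first $m$ slots. By \eqref{eq:types}, each machine finishes no later than the last of her slots that is used. The makespan is therefore at most $kT$.
\end{proof}

When $k(k-1)\le n\le k^2$, the lower bound of Theorem~\ref{thm:lower} equals $k$, and so it matches Theorem~\ref{thm:upper} exactly.

\section{Set systems}\label{sec:sets}
In this section $f$ is the optimal algorithm. For a subdomain $C$, write $\ell_e=\min C_e$ and $h_e=\max C_e$, and call the element $e$ \emph{free} if $\ell_e<h_e$.

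\subsection{Key concepts}

\begin{obs}\label{obs:stable}
If $f(\b)=P$, then the output remains $P$ after lowering any costs in $P$ and raising any costs outside $P$.
\end{obs}
\begin{proof}
For every $Q\in\F$, the cost of $P$ minus the cost of $Q$ does not increase, and $\prec$ is fixed.
\end{proof}

\begin{definition}
An element $e$ is \emph{undecided} in $C$ if there are \emph{witnesses} $\a,\b\in C$ with
\[
a_e=\ell_e,\quad e\notin f(\a),\qquad\text{and}\qquad b_e=h_e,\quad e\in f(\b).
\]
The subdomain $C$ is \emph{misaligned} if $f$ is not constant on $C$ and every free element is undecided.
\end{definition}

FMPV state their theorem in other terms, which we now recall. They call $P$ \emph{selectable} for $C$ if, for every other $Q\in\F$, we have $\sum_{e\in P\setminus Q}\ell_e\le\sum_{e\in Q\setminus P}h_e$, with $P\prec Q$ in case of equality. This says that $f$ returns $P$ when costs are lowest on $P$ and highest elsewhere. By Observation~\ref{obs:stable}, the family of selectable solutions is therefore just $\Sel=f(C)$. A solution $P\in\Sel$ is \emph{strongly selectable} if for every $e\in P$ there is $\b\in C$ with $b_e=h_e$ and $f(\b)=P$. Let $\Sel^*$ be the family of these solutions. In this notation, the two obstructions of FMPV (their Lemmas~24 and~26) are the following conditions on $C$.
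\begin{itemize}[leftmargin=25pt]
\item[(A)] Some member of $\Sel^*$ contains a free element. Moreover, for every free $e$ contained in a member of $\Sel^*$, there is $\a\in C$ with $a_e=\ell_e$, $f(\a)\in\Sel^*$ and $e\notin f(\a)$.
\item[(B)] We have $|\Sel|\ge2$ and $\Sel\ne\Sel^*$. Moreover, every element that lies in some but not all members of $\Sel$ is undecided.
\end{itemize}

\subsection{The characterization (and the mechanism)}
The equivalence of (1) and (3) below is Theorem~27 of FMPV.

\begin{theorem}\label{thm:sets}
For a set system with a three-value domain, the following are equivalent:
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item there is an optimal OSP mechanism;
\item no subdomain is misaligned;
\item no subdomain satisfies (A) or (B).
\end{enumerate}
When they hold, the mechanism can be chosen so that every query asks an agent whether she has her lowest remaining type, or whether she has her highest one.
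\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Suppose that $C$ is misaligned, and take the agent $e$ and the types $s<t$ given by Lemma~\ref{lem:first}. Then $e$ is free, so she has witnesses $\a,\b$. Raise $a_e$ to $s$ and lower $b_e$ to $t$. By Observation~\ref{obs:stable} we still have $f_e(\a)=0$ and $f_e(\b)=1$, which contradicts the lemma.

$(2)\Rightarrow(1)$. Build the tree from the root, and stop as soon as $f$ is constant on the current subdomain $C$. If it is not constant, some free $e$ is not undecided. Then either $e$ is selected at every profile of $C$ where her type is $\ell_e$, or she is selected at no profile of $C$ where her type is $h_e$. Ask whether her type is $\ell_e$ in the first case, and whether it is $h_e$ in the second. The query satisfies monotonicity, and both answers shrink $C$. Lemma~\ref{lem:pay} provides the payments.

\smallskip
It remains to translate between (2) and (3), which involves no incentives.

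$(3)\Rightarrow(2)$. Let $C$ be misaligned, so that $|\Sel|\ge2$ and some element is free. An element that is not free and lies in some but not all members of $\Sel$ is undecided, because $\ell_e=h_e$. Hence (B) holds if $\Sel\ne\Sel^*$. If $\Sel=\Sel^*$, the witnesses of the free elements give (A).

$(2)\Rightarrow(3)$. Suppose that $C$ satisfies (A) or (B), and put $\Rfam=\Sel^*$ or $\Rfam=\Sel$, respectively. In both cases $|\Rfam|\ge2$, and every free element that lies in some but not all members of $\Rfam$ has witnesses whose outputs belong to $\Rfam$. (Under (A), the witness $\b$ comes from strong selectability.) Obtain $C'$ from $C$ by fixing at $\ell_e$ each $e$ that lies in all members of $\Rfam$, and at $h_e$ each $e$ that lies in none. By Observation~\ref{obs:stable}, a profile of $C$ with output in $\Rfam$ keeps its output when these coordinates are so fixed. Hence $f(C')\supseteq\Rfam$, and every free element of $C'$ has witnesses in $C'$. So $C'$ is misaligned.
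\end{proof}

\section{Conclusions}
Both main theorems of FMPV follow from two elementary facts. The first query that splits a subdomain must be monotone on all of it, and on three-value domains a fixed price per unit of work makes any monotone tree OSP. The second fact also explains why the number three is special. A single price can make one type indifferent, and a three-value domain has only one type that can lie in both directions. With four values there are two such types, and FMPV show that monotonicity is then no longer sufficient.

We have not revisited the other results of FMPV, such as cycle monotonicity on larger domains and optimal scheduling on two-value domains. A small question on scheduling is also left open by our bounds. For $(k-1)^2<n<k(k-1)$ they place the best ratio between $n/(k-1)$ and $k$, and do not determine its exact value.

\end{document}
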